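\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Simple Approximation Algorithm for Stochastic $k$-TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ene, Nagarajan and Saket proved that stochastic $k$-TSP has an adaptive $O(\log k)$-approximation algorithm and adaptivity gap $O(\log^2 k)$. We derive both statements from one short argument, which yields a non-adaptive $O(\log k)$-approximation. It needs only an algorithm for deterministic orienteering and the inequalities of Markov and Chebyshev.
\end{abstract}

\section{Introduction}

An instance of \emph{stochastic $k$-TSP} consists of a metric $(V,d)$ on $n$ vertices, a depot $r\in V$, an integer target $k\ge 2$, and independent rewards $R_v\in\{0,1,\ldots,k\}$ with explicitly given distributions. A policy starts at $r$, and learns and collects $R_v$ when it first visits $v$. It returns to $r$ once it has collected at least $k$ or has visited every vertex. Its cost is the expected distance traveled.

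An \emph{adaptive} policy may use the rewards seen so far to choose the next vertex; we write $\OPT$ for the least cost of such a policy. A \emph{non-adaptive} policy follows a fixed list of vertices until it can stop. The \emph{adaptivity gap}~\cite{DGV08} is the supremum, over all instances, of the best non-adaptive cost divided by $\OPT$.

The main theorem of Ene, Nagarajan and Saket~\cite{ENS} gives an adaptive $O(\log k)$-approximation algorithm and an $O(\log^2k)$ bound on the gap. Its proof bounds a harmonic measure of progress from above and from below, and then simulates the adaptive algorithm by a second, non-adaptive one. Jiang, Li, Liu and Singla~\cite{JLLS} later obtained a non-adaptive $O(1)$-approximation. They compute a critical scale at which to truncate the rewards, control the overlap between their tour and the optimal policy with a bicriteria routing subroutine, and apply Freedman's martingale inequality. Ghuge, Gupta and Nagarajan~\cite{GGN} simplified that approach for star metrics, using the structure of fractional knapsack.

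We give a short proof of the following.

\begin{theorem}\label{thm:main}
A non-adaptive policy for stochastic $k$-TSP of cost $O(\log k)\cdot\OPT$ can be computed in polynomial time.
\end{theorem}

Every non-adaptive policy is also an adaptive policy. So Theorem~\ref{thm:main} contains both parts of the main theorem of~\cite{ENS}, with $\log k$ in place of $\log^2k$.

The algorithm sweeps through the truncation thresholds from large to small, and adds a constant number of tours at each one. If these tours leave little expected reward within reach, then our remaining target is probably below the threshold, unless the optimal policy has also not finished. If they leave much behind, then they probably collect twice the threshold. Where the first case gives way to the second, one batch of tours makes the remaining target small and the next batch covers it.

Several ingredients are borrowed. The doubling budgets, the truncated profits and the form of Lemma~\ref{lem:main} come from~\cite{ENS}, which builds on work on latency problems such as~\cite{CGRT03,INZ12}. Indeed, the algorithm is essentially the non-adaptive one of~\cite{ENS}, with two loops exchanged and $O(1)$ repetitions instead of $\Theta(\log k)$. Repeating a constant number of times at one threshold, and examining two adjacent thresholds, are ideas of~\cite{JLLS}. The use of Markov's inequality in Lemma~\ref{lem:upper} follows~\cite{GGN}.

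What is new is the analysis of the sweep. Since the second batch is disjoint from everything before it, its reward can be compared with our own remaining target, and its overlap with the optimal policy is irrelevant. This removes the overlap estimate and the bicriteria subroutine of~\cite{JLLS}, and the critical scale never has to be computed. The progress measure and the second algorithm of~\cite{ENS} are not needed either. Section~\ref{sec:const}, on which Theorem~\ref{thm:main} does not depend, shows that the same two tail bounds also suffice for the constant ratio of~\cite{JLLS}.

\section{Stochastic $k$-TSP Algorithm}

A \emph{$B$-tour} is a closed walk from $r$ of length at most $B$; we identify it with its vertex set. For any quantity $f$ indexed by vertices, $f(T)$ denotes its sum over $T\subseteq V$. The \emph{orienteering} problem asks for a $B$-tour of maximum profit, given $B$ and nonnegative vertex profits. We use one external result: a $B$-tour with at least a third of the maximum profit can be found in polynomial time~\cite{CKP12}.\footnote{The ratio in~\cite{CKP12} is $2+\epsilon$ for unit profits. General profits reduce to this case with arbitrarily small loss in the usual way: discard vertices farther than $B/2$ from $r$, round profits down to multiples of $\epsilon/n$ times the largest remaining profit, and replace vertices by co-located copies.}

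Scale the metric so that its smallest positive distance is one. Let $S_0$ be the set of vertices at distance zero from $r$; we may assume $S_0\ne V$. Put $\ell:=\lfloor\log_2k\rfloor$ and $m:=288$, and define
\[
w_j(v):=\E\bigl[\min\{R_v/2^j,\,1\}\bigr]\qquad\text{for } j=0,1,\ldots,\ell .
\]
By doubling a minimum spanning tree, compute a tour $\pi$ through all of $V$ whose length is at most twice that of the shortest such tour. Let $h\ge0$ be the least integer for which $\pi$ has length at most $2^{h+1}$. Algorithm~\ref{alg:sweep} builds the list that the policy follows. It makes $h(\ell+1)m$ orienteering calls, so it runs in polynomial time. The constants have not been optimized.

\begin{algorithm}[h!]
\caption{\textsc{Sweep}}\label{alg:sweep}
\begin{algorithmic}[1]
\STATE start the list with the vertices of $S_0$.
\FOR{phase $i=0,1,\ldots,h-1$}
\FOR{batch $j=\ell,\ell-1,\ldots,0$}
\FOR{$t=1,\ldots,m$}
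\STATE give profit $w_j(v)$ to each unlisted vertex $v$, and profit zero to listed vertices.
\STATE find a $2^i$-tour with at least a third of the maximum profit.
\STATE append its unlisted vertices to the list, in tour order.
\ENDFOR
\ENDFOR
\ENDFOR
\STATE phase $h$: append all remaining vertices, in the order of $\pi$.
\end{algorithmic}
\end{algorithm}

For $i\ge1$, let $S_i$ be the set of vertices listed before phase $i$. These sets are not random. Fix an optimal adaptive policy, which we may take to be deterministic, and let $L^*$ be the length of its tour. Set
\[
u_i:=\Pr[R(S_i)<k]\qquad\text{and}\qquad u_i^*:=\Pr[L^*>2^i].
\]
The analysis rests on one recurrence.

\begin{lemma}\label{lem:main}
For $0\le i<h$, we have $u_{i+1}\le u_i/4+u_i^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tours of phase $i$ have total length at most $\alpha2^i$, where $\alpha:=m(\ell+1)$, and the policy enters this phase only if $R(S_i)<k$. By the triangle inequality, its cost satisfies $\ALG\le\alpha U$, where $U:=\sum_{i=0}^h2^iu_i$. We have $u_0\le\OPT$, because $R(S_0)<k$ forces $L^*\ge1$. Also,
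$\sum_{i\ge0}2^iu_i^*=\E\bigl[\sum_{i\ge 0:\,2^i<L^*}2^i\bigr]\le2\,\OPT$. Lemma~\ref{lem:main} now gives
\[
U\;\le\;u_0+\sum_{i=0}^{h-1}2^{i+1}\Bigl(\frac{u_i}{4}+u_i^*\Bigr)\;\le\;\frac U2+5\,\OPT .
\]
Hence $\ALG\le10\alpha\cdot\OPT=O(\log k)\cdot\OPT$.
\end{proof}

To prove Lemma~\ref{lem:main}, fix $i<h$, put $B:=2^i$, and let $F$ be the event $R(S_i)<k$. Run the optimal policy, but abort it just before any move after which it could not be back at $r$ within total length $B$. Let $A$ be the random set of vertices visited in this run. It has three properties.
\begin{enumerate}
\item[(A1)] $A$ is always a $B$-tour.
\item[(A2)] Whether $v\in A$ is determined by the rewards other than $R_v$, since $R_v$ is seen only after the decision to visit $v$.
\item[(A3)] If $L^*\le B$, then $R(A)\ge k$. Indeed, in this case the run is not aborted. It also cannot visit all of $V$, since $i<h$ means that $\pi$ is longer than $2B$.
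\end{enumerate}

Call a set $Z\subseteq V$ \emph{$j$-exhaustive} if $w_j(P\setminus Z)\le1/8$ for every $B$-tour $P$. We need two tail bounds. The first says that the optimal policy rarely finds much outside an exhaustive set, and the second that a set of large profit rarely yields little. In both proofs $X_v:=\min\{R_v/2^j,1\}$, so that $\E[X_v]=w_j(v)$.

\begin{lemma}\label{lem:upper}
If a fixed set $Z\supseteq S_i$ is $j$-exhaustive, then $\Pr[F\text{ and }R(A\setminus Z)\ge2^j]\le u_i/8$.
\end{lemma}
\begin{proof}
If $R(A\setminus Z)\ge2^j$, then $X(A\setminus Z)\ge1$. For $v\notin Z$, the event ``$F$ and $v\in A$'' is independent of $X_v$, by (A2) and $v\notin S_i$. So by Markov's inequality and (A1), the probability is at most
\[
\E[\mathbf 1_F\cdot X(A\setminus Z)]
=\sum_{v\notin Z}\Pr[F\text{ and }v\in A]\cdot w_j(v)
=\E[\mathbf 1_F\cdot w_j(A\setminus Z)]\le\frac{u_i}{8}.\qedhere
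\]
\end{proof}

\begin{lemma}\label{lem:lower}
If a fixed set $T$ has $w_j(T)\ge12$, then $\Pr[R(T)<2^{j+1}]\le1/8$.
\end{lemma}
\begin{proof}
The variables $X_v$ are independent and lie in $[0,1]$, so the variance of $X(T)$ is at most its mean $\mu\ge12$. If $R(T)<2^{j+1}$, then $X(T)<2$. By Chebyshev's inequality, this has probability at most $\mu/(\mu-2)^2\le12/100<1/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $G$ be the event $R(S_{i+1})<k\le R(A)$, and note that $G\subseteq F$. By (A3) we have $u_{i+1}\le\Pr[G]+u_i^*$, so it suffices to show that $\Pr[G]\le u_i/4$.

Let $Z_j$ be the set of all vertices listed by the end of batch $j$ of phase $i$, and put $Z_{\ell+1}:=S_i$. Thus
\[
S_i=Z_{\ell+1}\subseteq Z_\ell\subseteq\cdots\subseteq Z_0=S_{i+1}.
\]
Choose the least $j\le\ell$ for which $Z_j$ is $j$-exhaustive, and take $j=\ell+1$ if there is none. This index is not random. We split $G$ according to the remaining target $D:=k-R(Z_j)$.

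\smallskip\noindent
\emph{Case 1: $G$ occurs and $D\ge2^j$.} This requires $j\le\ell$, because $D\le k<2^{\ell+1}$. Hence $Z_j$ is $j$-exhaustive. Since $R(A\setminus Z_j)\ge k-R(Z_j)\ge2^j$, Lemma~\ref{lem:upper} bounds the probability of this case by $u_i/8$.

\smallskip\noindent
\emph{Case 2: $G$ occurs and $D<2^j$.} This requires $j\ge1$, because $D$ is a positive integer on $G$. Let $T:=Z_{j-1}\setminus Z_j$ be the set added by the next batch. By the choice of $j$, some $B$-tour $P$ has $w_{j-1}(P\setminus Z_{j-1})>1/8$. This tour was feasible, with profit above $1/8$, in each of the $m$ calls of that batch. Hence $w_{j-1}(T)\ge m/24=12$. On the other hand, $G$ implies $R(Z_j)+R(T)<k$, so $R(T)<D<2^j$. Since $T$ is disjoint from $S_i$, the reward $R(T)$ is independent of $F$. By Lemma~\ref{lem:lower}, this case has probability at most $\Pr[F]\cdot\Pr[R(T)<2^j]\le u_i/8$.
\end{proof}

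This completes the proof of Theorem~\ref{thm:main}.

\medskip\noindent
{\sc Example.} The ratio of \textsc{Sweep} can be $\Omega(\log k)$. Take $k$ large enough that $k>\alpha$. Consider a star centered at $r$ with $\alpha$ leaves of reward $1$ at distance $1$, and one leaf of reward $k$ at distance $2$. Then $\OPT=4$, whereas phase~$1$ lists all the near leaves, which costs $2\alpha$.

\medskip\noindent
{\sc Remark.} Two examples in the arXiv version of~\cite{ENS} argue against using few repetitions. Neither conflicts with Theorem~\ref{thm:main}. Example~2 there concerns an adaptive rule that resets the threshold after every tour. Example~4 treats one item of cost $2^i$ as an optimal orienteering solution, although $2^i$ of the unit-cost items in that instance have $2^i$ times its profit.

\subsection{Constant-Factor Algorithm}\label{sec:const}

The factor $\log k$ arises because the policy travels through all batches of a phase, while the proof uses only two. Keeping just two requires the steps that the sweep avoids: a bicriteria subroutine, an explicit choice of scale, and an overlap estimate. We supply them here for comparison. The resulting algorithm is essentially that of~\cite{JLLS}, and its analysis follows the plan used for stars in~\cite{GGN}.

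\begin{theorem}[\cite{JLLS}]
A non-adaptive policy of cost $O(1)\cdot\OPT$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Given $q$, Garg's algorithm~\cite{G05} finds in polynomial time a tour from $r$ through at least $q$ vertices whose length is at most twice the minimum. Given profits $w(v)\in[0,1]$ with $w(r)=0$, replace each $v\ne r$ by $\lfloor16n\,w(v)\rfloor$ co-located copies. Run Garg's algorithm for every $q$, and keep the largest $q$ whose tour has length at most $2B$. This yields a $2B$-tour $Q$ with
\begin{equation}\label{eq:bicrit}
w(Q)\ge w(P)-1/16\qquad\text{for every $B$-tour }P.
\end{equation}

Change each phase $i<h$ as follows. For each $j\in\{0,\ldots,\ell\}$ separately, start from $S_i$ and make $194$ successive calls to this subroutine, with $B=2^i$ and profits $w_j$ on the vertices not yet chosen. Let $T_j\subseteq V\setminus S_i$ be the set of new vertices. Call $j$ \emph{poor} if one of its calls returns profit at most $1/16$. Now let $j$ be the least poor index, or $\ell+1$ if there is none. Append only $T_j$ and $T_{j-1}$, in tour order, where $T_{\ell+1}=T_{-1}=\emptyset$. The phase has length at most $776B$. As before, it suffices to show that $\Pr[G]\le u_i/4$.

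Put $Z:=S_{i+1}$ and $T:=T_{j-1}$. On $G$ we have $R(A\setminus Z)>R(Z\setminus A)\ge R(T\setminus A)$, and also $R(T\setminus A)<k<2^{\ell+1}$. Since rewards are integers, $G$ implies one of the following:
\[
\text{(a) } j\le\ell\text{ and }R(A\setminus Z)\ge2^j,\qquad\qquad
\text{(b) } j\ge1\text{ and }R(T\setminus A)<2^j .
\]
If $j\le\ell$, then $j$ is poor, so $Z$ is $j$-exhaustive by~\eqref{eq:bicrit}. Lemma~\ref{lem:upper} gives $\Pr[F\text{ and (a)}]\le u_i/8$.

If $j\ge1$, then $j-1$ is not poor. For every outcome of $A$, the first call for $j-1$ has profit at least $w_{j-1}(A\cap T)-1/16$, by (A1) and~\eqref{eq:bicrit}. Each of the other $193$ calls has profit above $1/16$. Hence $w_{j-1}(T\setminus A)\ge12$. Condition on the rewards in $S_i$ and on everything observed in the run that defines $A$. This determines $F$ and $A$, and leaves the rewards in $T\setminus A$ independent, with their original distributions. Lemma~\ref{lem:lower} therefore gives $\Pr[F\text{ and (b)}]\le u_i/8$.
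\end{proof}

\section{Conclusion}

One downward sweep of the thresholds for each budget proves both the approximation guarantee and the adaptivity gap bound of~\cite{ENS}. The gap is a constant by~\cite{JLLS} and is at least $e$ by~\cite{ENS}. The constants obtained here are far from this lower bound, and it would be interesting to determine the true value.

\end{document}
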